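# A short proof of the improved bounds for $(b,k)$-hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Fiore, Costa and Dalai proved upper bounds on the rate of $(b,k)$-hash codes for 39 pairs $(b,k)$, using a computer-assisted case analysis. They also conjectured a closed formula, valid for all $b\ge k\ge4$, that implies all 39 bounds. We give a short proof of this formula, with no case analysis or numerical optimization. The only results quoted without proof are the inequalities of Jensen and Maclaurin.

## 1. Introduction

Write $[b]=\{1,\dots,b\}$ and $\log=\log_2$. A set $C\subseteq[b]^n$ is a *$(b,k)$-hash code* if any $k$ distinct words of $C$ have pairwise distinct symbols in some coordinate. Let $A(b,k,n)$ be the largest size of such a code, and put
$$R_{(b,k)}=\limsup_{n\to\infty}\frac1n\log A(b,k,n).$$
For $b\ge k\ge4$ and $2\le j\le k-2$, define
$$P=\prod_{t=1}^{j}\Bigl(1-\frac tb\Bigr),\qquad \alpha=\log\frac b{j-1},\qquad \beta=\log\frac{b-j}{k-j-1}.$$
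Thus $P$ is the probability that $j+1$ independent uniform symbols are distinct.

### Previous results

Fredman and Komlós [FK] proved $R_{(b,k)}\le P\beta$ for $j=k-2$, and Körner and Marton [KM] proved it for all $j$. Nilli [N] gave an elementary proof. Arikan [A] improved several cases. Dalai, Guruswami and Radhakrishnan [DGR] proved $R_{(4,4)}\le6/19$. Guruswami and Riazanov [GR] showed that the Fredman–Komlós bound is never tight for $k\ge4$, and Costa and Dalai [CD] obtained further improvements for $b=k=5,6$.

The main theorem of Della Fiore, Costa and Dalai [DCD, Theorem 1] is a table of 39 upper bounds, reproduced in Section 4. Following [CD], they reduce the problem to bounding a quadratic form on mixtures of probability vectors. To bound the form, they partition the simplex in two ways, with thresholds tuned to $(b,k)$. Six lemmas and nine propositions then narrow down the possible maximizers, and the remaining optimization problems are solved in Mathematica.

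The recent accounts [DD, LS] list no later improvement of these bounds, and I know of no simpler proof of them.

### What is new

**Theorem 1.** *For all $b\ge k\ge4$ and $2\le j\le k-2$,*
$$R_{(b,k)}\le\Bigl(\frac1\alpha+\frac1{P\beta}\Bigr)^{-1}.$$

This is Conjecture 1 of [DCD]. That paper obtains the inequality for $j=2$, and for $j=k-2$ at 28 of its 39 pairs. Taking $j=k-2$ in Theorem 1 gives the whole main theorem of [DCD] and improves ten of its printed entries.

The new ingredient is the following birthday inequality for mixtures.

**Lemma 2.** *Let $2\le j\le b-2$, and let $g$ be a random probability vector on $[b]$. Given $g$, let $\xi_1,\dots,\xi_j$ be independent symbols with law $g$. Let $\eta$ be independent of $(g,\xi_1,\dots,\xi_j)$, with law $\mathbb E g$. Then*
$$\Pr(\xi_1,\dots,\xi_j,\eta\text{ are distinct})\le P.$$

Equality holds when $g$ is always the uniform vector. The quadratic form of [DCD] is exactly twice this probability. Its supremum, denoted $\mathbf M_j$ there, therefore equals $2P$, and Lemma 2 replaces the entire optimization.

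The passage from Lemma 2 to codes follows the strategy of [DGR, CD, DCD]: apply Hansel's argument to words that are forced to collide on a prefix. We prove this part in full as well. A direct sampling step removes the need for the covering lemma and the pruning of small subcodes used in [CD].

## 2. Proof of Lemma 2

For a nonnegative vector $v$ with $m$ entries, let $\sigma_t(v)$ be the average of the $\binom mt$ products of $t$ of its entries, with $\sigma_0=1$. Maclaurin's inequality [HLP, Theorem 52] states that
$$\sigma_1(v)\ge\sigma_2(v)^{1/2}\ge\dots\ge\sigma_m(v)^{1/m}.$$
We also use the following identity for $y,v\in\mathbb R^b$, where a bar denotes the average of the entries. It follows by expanding the right side.
$$\frac1b\sum_a y_av_a=\bar y\,\bar v+\frac1{b^2}\sum_{a<c}(y_a-y_c)(v_a-v_c).\tag{1}$$

Put $x=bg$, so that $\bar x=1$. Let $x^a$ be $x$ with entry $a$ deleted, and let $x^{ac}$ be $x$ with entries $a$ and $c$ deleted. Given $g$, the probability that $\xi_1,\dots,\xi_j$ are distinct and avoid the symbol $a$ is
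$$j!\binom{b-1}{j}b^{-j}\sigma_j(x^a)=P\,\sigma_j(x^a).$$
The probability in the lemma is therefore $P\rho$, where
$$\rho=\frac1b\sum_a\mathbb E[x_a]\;\mathbb E[\sigma_j(x^a)].$$
We must show that $\rho\le1$.

### Step 1: Reduction to a single vector

For each pair $a<c$, put
$$\Delta=x_a-x_c,\qquad w_t=t\,\sigma_{t-1}(x^{ac})\quad(1\le t\le j).$$
We suppress the dependence on the pair. Note that $w_1=1$.

In $\sigma_t(x^a)-\sigma_t(x^c)$, the products containing neither $x_a$ nor $x_c$ cancel. Since $\binom{b-2}{t-1}/\binom{b-1}{t}=t/(b-1)$, this leaves
$$\sigma_t(x^a)-\sigma_t(x^c)=-\frac{\Delta w_t}{b-1}.\tag{2}$$
The average of $\sigma_t(x^a)$ over $a$ is $\sigma_t(x)$. Put $\kappa=1/(b^2(b-1))$. For every $y$ with $\bar y=1$, equations (1) and (2) give
$$\frac1b\sum_a y_a\,\sigma_t(x^a)=\sigma_t(x)-\kappa\sum_{a<c}(y_a-y_c)\,\Delta w_t.\tag{3}$$

We use (3) twice. For $y=x$ its left side is $\sigma_{t+1}(x)$. Summing over $t=1,\dots,j-1$ gives a classical sum-of-squares identity (compare Muirhead [M]):
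$$\sigma_j(x)=1-\kappa\sum_{a<c}\Delta^2\,(w_1+\dots+w_{j-1}).\tag{4}$$
For $y=\mathbb Ex$ and $t=j$, taking expectations in (3) gives
$$\rho=\mathbb E\,\sigma_j(x)-\kappa\sum_{a<c}\mathbb E[\Delta]\,\mathbb E[\Delta w_j].\tag{5}$$

All real $r,s$ satisfy $-rs\le(r-s/4)^2$, because the difference is $(r+s/4)^2$. Together with Jensen's inequality, this yields
$$-\mathbb E[\Delta]\,\mathbb E[\Delta w_j]\le\bigl(\mathbb E[\Delta(1-w_j/4)]\bigr)^2\le\mathbb E\bigl[\Delta^2(1-w_j/4)^2\bigr].$$
Insert this and (4) into (5). Since $w_1=1$, we obtain
$$\rho\le1-\kappa\,\mathbb E\sum_{a<c}\Delta^2\Bigl(W-\frac{w_j^2}{16}\Bigr),\qquad\text{where}\quad W=\sum_{t=2}^{j-1}w_t+\frac{w_j}2.$$
It now suffices to prove, for each fixed nonnegative $x$ with $\bar x=1$, that
$$\sum_{a<c}\Delta^2\,W\ \ge\ \frac1{16}\sum_{a<c}\Delta^2w_j^2.\tag{6}$$

### Step 2: Proof of (6)

We may assume that the right side of (6) is positive. Let $\langle\cdot\rangle$ denote the average over pairs $a<c$ with weights proportional to $\Delta^2w_j^2$, omitting pairs of weight zero. Since $W\ge0$, it is enough to show that $\langle W/w_j^2\rangle\ge1/16$.

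Put $u_a=\sigma_j(x^a)$. By (2), the weights are proportional to $(u_a-u_c)^2$. A sum of squared deviations is smallest about the mean, and $\sum_a x_a=b$, so
$$\sum_{a<c}(x_a+x_c)(u_a-u_c)^2=\sum_ax_a\sum_c(u_c-u_a)^2\ \ge\ b\sum_c(u_c-\bar u)^2=\sum_{a<c}(u_a-u_c)^2.$$
In other words, $\langle x_a+x_c\rangle\ge1$.

For a pair of positive weight, put $z=\sigma_{j-1}(x^{ac})^{1/(j-1)}>0$, so that $w_j=jz^{j-1}$. Maclaurin's inequality gives $z\le\sigma_1(x^{ac})=(b-x_a-x_c)/(b-2)$. Hence
$$\langle z\rangle\le\frac{b-1}{b-2}\le1+\frac1j.\tag{7}$$
Maclaurin's inequality also gives $w_t\ge tz^{t-1}$ for $t\le j$. Therefore
$$\frac W{w_j^2}\ge\varphi(z):=\frac{\sum_{t=2}^{j-1}tz^{t-1}+\frac j2z^{j-1}}{j^2z^{2j-2}}.$$

The function $\varphi$ is a positive combination of negative powers of $z$, so it is convex and decreasing on $(0,\infty)$. For $z\ge1$, its numerator is at least $\sum_{t=2}^{j-1}t+j/2=j^2/2-1$. By Jensen's inequality, (7), and $(1+1/j)^j\le e$,
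$$\Bigl\langle\frac W{w_j^2}\Bigr\rangle\ \ge\ \varphi\Bigl(1+\frac1j\Bigr)\ \ge\ \frac{(1-2/j^2)(1+1/j)^2}{2e^2}\ \ge\ \frac1{2e^2}\ >\ \frac1{16}.$$
The third inequality holds because $(1-2/j^2)(1+2/j)=1+2(j-2)(j+1)/j^3\ge1$. The last holds because $e^2<8$. This proves (6), and with it the lemma. $\square$

## 3. Proof of Theorem 1

Let $C\subseteq[b]^n$ be a $(b,k)$-hash code of size $N\ge k$, and let $Y$ be a uniformly random word of $C$. For words $c_1,\dots,c_j,y$, let $d(c_1,\dots,c_j,y)$ be the number of coordinates in which their $j+1$ symbols are distinct.

### Step 1: Hansel's argument [H, N]

We claim that any distinct $c_1,\dots,c_j\in C$ satisfy
$$\beta\;\mathbb E\,d(c_1,\dots,c_j,Y)\ge\log\frac N{k-1}.\tag{8}$$

Let $I$ be the set of coordinates in which $c_1,\dots,c_j$ have distinct symbols. Independently for each $i\in I$, extend these $j$ symbols to a uniformly random $(k-1)$-subset $T_i$ of $[b]$. Say that $y\in C$ *survives* if $y_i\in T_i$ for all $i\in I$. Each of the other $b-j$ symbols lies in $T_i$ with probability $2^{-\beta}$, so $y$ survives with probability $2^{-\beta d(c_1,\dots,c_j,y)}$.

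The words $c_1,\dots,c_j$ always survive. A set of $k$ survivors containing them could not have distinct symbols in any coordinate outside $I$, by the definition of $I$. Nor could it in a coordinate $i\in I$, since $|T_i|=k-1$. So at most $k-1$ words survive, and
$$\mathbb E\,2^{-\beta d(c_1,\dots,c_j,Y)}\le\frac{k-1}N.$$
Jensen's inequality gives (8).

### Step 2: Words that collide on a prefix

Fix an integer $0\le\ell\le n$. Independently of $Y$, make the following choices.

1. Choose $X_1$ uniformly from $C$.
2. Independently for each $i\le\ell$, choose a uniformly random $(j-1)$-subset $S_i\subseteq[b]$ containing the $i$-th symbol of $X_1$. Put $S=(S_1,\dots,S_\ell)$.
3. Choose $X_2,\dots,X_j$ independently and uniformly from $C_S=\{y\in C: y_i\in S_i\text{ for all }i\le\ell\}$.

Every possible value of $(X_1,S)$ has the same probability $1/(ND)$, where $D=\binom{b-1}{j-2}^{\ell}$. Hence, given $S$, all of $X_1,\dots,X_j$ are independent and uniform on $C_S$. Any two of them coincide with probability
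$$\sum_{s:\,C_s\ne\emptyset}\frac{|C_s|}{ND}\cdot\frac1{|C_s|}\le\frac{\binom b{j-1}^{\ell}}{ND}=\frac{2^{\alpha\ell}}N.\tag{9}$$

In a coordinate $i\le\ell$, the symbols of $X_1,\dots,X_j$ lie in the $(j-1)$-set $S_i$, so they are never distinct.

In a coordinate $i>\ell$, let $g$ be the law of the $i$-th symbol of a uniform word of $C_S$. Since $X_1$ is uniform on $C$, the $i$-th symbol of $Y$ has law $\mathbb Eg$. By Lemma 2, the symbols of $X_1,\dots,X_j,Y$ in this coordinate are distinct with probability at most $P$. Summing over the coordinates,
$$\mathbb E\,d(X_1,\dots,X_j,Y)\le(n-\ell)P.\tag{10}$$

### Step 3: Conclusion

Apply (8) whenever $X_1,\dots,X_j$ are distinct, and use $d\ge0$ otherwise. With (9) and (10), this gives
$$\Bigl(1-\binom j2\frac{2^{\alpha\ell}}N\Bigr)\log\frac N{k-1}\ \le\ (n-\ell)P\beta.\tag{11}$$

Let $B=(1/\alpha+1/(P\beta))^{-1}$, and suppose that $R_{(b,k)}>B$. Take a sequence of codes with $n\to\infty$ and $\frac1n\log N\to R_{(b,k)}$. Put $\ell=\lfloor nB/\alpha\rfloor$, which is at most $n$ because $B<\alpha$. Then $2^{\alpha\ell}/N\to0$. Dividing (11) by $n$ and passing to the limit gives
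$$R_{(b,k)}\le(1-B/\alpha)P\beta=B,$$
a contradiction. $\square$

## 4. The 39 bounds

For $j=k-2$, Theorem 1 reads
$$R_{(b,k)}\le\left(\frac1{\log\frac b{k-3}}+\frac{b^{k-2}}{(b-1)(b-2)\cdots(b-k+2)\,\log(b-k+2)}\right)^{-1}.\tag{12}$$

The table lists the right side of (12), rounded up to five decimals, for every pair in [DCD, Table 1]. Where the entry of [DCD] differs, it follows in parentheses.

| $k$ | $b$ | Upper bounds on $R_{(b,k)}$, in order of increasing $b$ |
|---|---|---|
| 5 | 5, 6 | **0.16766** (0.16894), **0.34456** (0.34512) |
| 6 | 6–14 | 0.08475, 0.19897, 0.31799, 0.43237, 0.53909, 0.63766, 0.72848, 0.81227, 0.88978 |
| 7 | 7–14 | **0.04069** (0.04090), 0.10865, 0.19054, 0.27741, 0.36424, 0.44850, 0.52902, 0.60538 |
| 8 | 8–14 | **0.01870** (0.01889), **0.05615** (0.05616), 0.10791, 0.16878, 0.23451, 0.30214, 0.36974 |
| 9 | 10–14 | **0.02768** (0.02773), 0.05796, 0.09730, 0.14332, 0.19382 |
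| 10 | 11–14 | **0.01315** (0.01321), **0.02977** (0.02978), 0.05342, 0.08332 |
| 11 | 13, 14 | **0.01474** (0.01476), 0.02815 |
| 12 | 14 | **0.00710** (0.00712) |
| 13 | 15 | 0.00335 |

Every value is at most the corresponding entry of [DCD], so we have the following.

**Corollary 3** ([DCD, Theorem 1]). *All the bounds of [DCD, Table 1] hold.* $\square$

Formula (12) also applies to pairs for which [DCD] obtained no improvement. For example, it gives $R_{(9,9)}\le0.008311$. The best bound recorded in [DCD, Table 3] is $0.0084288$, from the method of [GR].
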